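\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{req}[theo]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short construction of subspaces with prescribed Diophantine exponents for the last angle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Schmidt's theory of approximation by rational subspaces, Guillot constructed subspaces of dimension $d$ of $\R^{(q+1)d}$ whose exponents for the last angle are given by explicit formulas. We give a short proof of his theorem, using the product of $d$ copies of a single explicit line. The only tools are Hadamard's inequality and one application of Minkowski's first theorem.
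\end{abstract}

\section{Introduction}

Approximating a real point by rational points amounts to approximating a line by rational lines. Schmidt \cite{Schmidt} asked the same question for subspaces of arbitrary dimensions. We recall his setting, with the notation of \cite{Joseph} and \cite{Guillot}.

\bigskip

Let $\RR_n(e)$ be the set of subspaces of $\R^n$ of dimension $e$ which are rational, that is, spanned by integer vectors. The height $H(B)\geq 1$ of $B\in\RR_n(e)$ is the Euclidean norm of its primitive integer vector of Pl\"ucker coordinates. Thus, for every basis $X_1,\ldots,X_e$ of $B$ made of integer vectors,
\begin{equation}\label{eq:height}
H(B)\leq \|X_1\wedge\ldots\wedge X_e\|,
\end{equation}
with equality for a $\Z$-basis of $B\cap\Z^n$. In particular $H(B)$ is the covolume of this lattice. For $d+e\leq n$ and $j\in\llbracket 1,\min(d,e)\rrbracket$, let $\II_n(d,e)_j$ be the set of subspaces $A$ of dimension $d$ such that $\dim(A\cap B)<j$ for all $B\in\RR_n(e)$.

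Two subspaces $U$ and $V$ of dimensions $t\leq t'$ have orthonormal bases $(X_i)$ and $(Y_j)$ with $X_i\cdot Y_j=\delta_{ij}\cos\theta_i$, where $0\leq\theta_1\leq\ldots\leq\theta_t\leq\pi/2$ are their canonical angles \cite[Theorem 4]{Schmidt}. Their proximity is measured by the numbers $\psi_j(U,V)=\psi_j(V,U)=\sin\theta_j$. Since $\dist(\sum a_iX_i,V)^2=\sum a_i^2\sin^2\theta_i$, the last angle is given by
\begin{equation}\label{eq:angle}
\psi_t(U,V)=\max_{X\in U\setminus\{0\}}\frac{\dist(X,V)}{\|X\|}\qquad (t=\dim U\leq\dim V).
\end{equation}

\begin{defi}
For $A\in\II_n(d,e)_j$, the exponent $\mu_n(A|e)_j$ is the supremum of the $\mu>0$ for which $\psi_j(A,B)\leq H(B)^{-\mu}$ has infinitely many solutions $B\in\RR_n(e)$.
\end{defi}

Our purpose is to give a short proof of the following result.

\begin{theo}\label{theo:main}
Let $d,q\geq1$ be integers, $n=(q+1)d$, and $\alpha\geq d^2+d+1$. Write $e=q_ed+r_e$ with $0\leq r_e<d$. There is a subspace $A\in\bigcap_{e=1}^{n-d}\II_n(d,e)_{\min(d,e)}$ such that
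\begin{align*}
\mu_n(A|e)_d&=\frac{\alpha^{q_e+1}}{r_e+(d-r_e)\alpha}&&\text{for all } e\in\llbracket d,n-d\rrbracket,\\
\mu_n(A|e)_e&=\frac{\alpha}{e}&&\text{for all } e\in\llbracket 1,d-1\rrbracket.
\end{align*}
\end{theo}

This theorem is due to Guillot (\cite[Theorem 1.2]{Guillot}, \cite[Chapter 9]{GuillotThesis}), for $\alpha$ at least an explicit constant $C_d$. One of the conditions defining $C_d$, namely \cite[(2.5)]{Guillot} with $e=d$, is equivalent to $\alpha\geq d(2d+1)$. Hence $C_d\geq d^2+d+1$, and the statement above covers his whole range.

For $d=1$, Roy \cite{Roy} found all the values that these exponents can take jointly. For general $d$, the individual exponents for the last angle are studied by Joseph \cite{Joseph} and de Saxc\'e \cite{Saxce}. The closest works to ours are \cite{Guillot} and \cite{GuillotIndep}, and we borrow several ideas from them. Both use lacunary series whose terms are distributed cyclically among the coordinates; similar series appear earlier in \cite{Bugeaud} and \cite{Joseph}. Products of lines are used in \cite[Theorem 1.8]{GuillotIndep}, where the lines are required to have different rates of approximation. The shape of the good approximations, and the use of a short lattice vector when $e<d$, are taken from \cite{Guillot}.

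The simplification comes from two changes. The main one concerns a good approximation $C$ of dimension $e\geq d$. In \cite[Lemmas 4.5--4.7]{Guillot} one finds a known subspace inside $C$, completes it one vector at a time by Minkowski's theorem in quotient lattices, and estimates the height of each intermediate subspace. We show instead that $C$ \emph{is contained in} a known subspace $F$. A single bound for $H(C+F)$ gives both this inclusion and the sharp lower bound for $H(C)$. The second change is to take for $A$ the product of $d$ copies of \emph{the same} line. Heights and distances can then be computed in one factor, and the case $e<d$ reduces to the case $d=e=1$.

\bigskip

We define $A$ in Section~\ref{sec:construction} and study the subspaces approximating one factor in Section~\ref{sec:good}. Sections~\ref{sec:large} and~\ref{sec:small} treat the cases $e\geq d$ and $e<d$. In each of them, with $\mu$ the value announced in Theorem~\ref{theo:main}, we prove:
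\begin{itemize}
\item[(a)] $\psi_{\min(d,e)}(A,C)\ll H(C)^{-\mu}$ for a sequence of $C\in\RR_n(e)$ with $H(C)\to\infty$ (Lemmas~\ref{lem:lower} and~\ref{lem:lower_small});
\item[(b)] $\psi_{\min(d,e)}(A,C)\gg H(C)^{-\mu}$ for every $C\in\RR_n(e)$ (Lemmas~\ref{lem:upper} and~\ref{lem:upper_small}).
\end{itemize}
Throughout, the constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $d$, $q$ and $\alpha$. These estimates imply the theorem. Indeed, by (b) the last angle never vanishes, which means that $A\in\II_n(d,e)_{\min(d,e)}$; no algebraic independence is needed. Since there are finitely many rational subspaces of bounded height, (a) and (b) then give $\mu_n(A|e)_{\min(d,e)}=\mu$.

\section{Construction of \texorpdfstring{$A$}{A}}\label{sec:construction}

Fix $\alpha\geq d^2+d+1\geq 3$, and put $Q_N=2^{\lfloor\alpha^N\rfloor}$ for $N\geq1$. As $Q_{N+1}\geq Q_N^2$, the ratios $Q_{N+1}/Q_N$ form an increasing sequence of even integers. We shall often use that $Q_{N+j}\asymp Q_N^{\alpha^j}$ for $0\leq j\leq q$.

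Let $u,v_1,\ldots,v_q$ be the canonical basis of $\R^{q+1}$, and extend the sequence $(v_m)$ by $v_{m+q}=v_m$. Set
\[
y=u+\sum_{m=1}^{\infty}\frac{v_m}{Q_m},\qquad y_N=u+\sum_{m=1}^{N}\frac{v_m}{Q_m},\qquad x_N=Q_Ny_N\in\Z^{q+1}.
\]
The norms of $y$ and $y_N$ lie in $[1,2]$, and
\begin{equation}\label{eq:basic}
\|y-y_N\|\leq\frac{2}{Q_{N+1}},\qquad x_{N+1}=\frac{Q_{N+1}}{Q_N}\,x_N+v_{N+1}.
\end{equation}

We identify $\R^n$ with $(\R^{q+1})^d$. For $x\in\R^{q+1}$, let $x^{(i)}\in\R^n$ have $i$-th block $x$ and all other blocks zero. The subspace of Theorem~\ref{theo:main} is
\[
A=(\R y)^d=\Span(y^{(1)},\ldots,y^{(d)}).
\]

\begin{req}
This is not the subspace used in \cite{Guillot}. The latter also lies in $\II_n(d,n-d)_1$ by \cite[Remark 2.5]{Guillot}. That property is not part of the theorem, and our $A$ does not have it when $d\geq2$.
\end{req}

\section{Rational subspaces close to the line \texorpdfstring{$\R y$}{Ry}}\label{sec:good}

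For $N\geq1$ and $k\in\llbracket1,q\rrbracket$, let
\[
B_{N,k}=\Span(x_N,\ldots,x_{N+k-1})=\Span(x_N,v_{N+1},\ldots,v_{N+k-1})\subset\R^{q+1},
\]
where the second equality follows from \eqref{eq:basic}.

\begin{lem}\label{lem:B}
We have $\dim B_{N,k}=k$, $\;H(B_{N,k})\asymp Q_N$ and $\dist(y,B_{N,k})\gg 1/Q_{N+k}$.
\end{lem}

\begin{proof}
Since $k\leq q$, the vectors $v_{N+1},\ldots,v_{N+k-1}$ are distinct, and none of them equals $v_N$ or $v_{N+k}$. Let $w$ be obtained from $x_N$ by replacing its coordinates along these $k-1$ vectors by $0$. The coordinate of $w$ along $u$ is $Q_N$, a power of $2$, and its coordinate along $v_N$ is odd. So $w,v_{N+1},\ldots,v_{N+k-1}$ are primitive integer vectors with disjoint supports which span $B_{N,k}$. They form an orthogonal $\Z$-basis of $B_{N,k}\cap\Z^{q+1}$, whence $\dim B_{N,k}=k$ and $H(B_{N,k})=\|w\|\asymp Q_N$.

The vector $\ell=v_{N+k}-(y_N\cdot v_{N+k})\,u$ has norm at most $3$. It is orthogonal to $x_N,v_{N+1},\ldots,v_{N+k-1}$, hence to $B_{N,k}$, which contains $y_{N+k-1}$. Therefore
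\[
3\dist(y,B_{N,k})\geq \ell\cdot y=\ell\cdot(y-y_{N+k-1})=\sum_{m\geq N+k}\frac{v_{N+k}\cdot v_m}{Q_m}\geq\frac1{Q_{N+k}}.\qedhere
\]
\end{proof}

We shall approximate $A$ by products of such subspaces. The covolume of an orthogonal sum of lattices is the product of their covolumes, so for rational subspaces $B_1,\ldots,B_d$ of $\R^{q+1}$, with the convention $H(\{0\})=1$,
\begin{equation}\label{eq:product}
H(B_1\times\cdots\times B_d)=H(B_1)\cdots H(B_d).
\end{equation}

\section{The exponent in the case \texorpdfstring{$e\geq d$}{e >= d}}\label{sec:large}

Let $e\in\llbracket d,qd\rrbracket$. We round $e/d$ up rather than down, and write
\[
e=kd-s,\qquad k\in\llbracket1,q\rrbracket,\quad s\in\llbracket0,d-1\rrbracket.
\]
Note that $s=0$ if $k=1$. Put
\[
h=d+s(\alpha-1),\qquad \mu=\frac{\alpha^k}{h}.
\]
This $\mu$ is the value in Theorem~\ref{theo:main}, because $(k,s)=(q_e+1,d-r_e)$ if $r_e>0$ and $(k,s)=(q_e,0)$ if $r_e=0$.

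\subsection{Lower bound}

\begin{lem}\label{lem:lower}
Let $C_N=(B_{N,k})^{d-s}\times(B_{N+1,k-1})^{s}$, the second factor being absent if $s=0$. Then $C_N\in\RR_n(e)$, $H(C_N)\asymp Q_N^h$ and $\psi_d(A,C_N)\ll H(C_N)^{-\mu}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:B} and \eqref{eq:product}, $C_N$ has dimension $kd-s=e$ and height $\asymp Q_N^{d-s}Q_{N+1}^s\asymp Q_N^h$. Each of its $d$ factors contains $y_{N+k-1}$. Thus a vector $(a_1y,\ldots,a_dy)$ of $A$, whose norm is at least $\|a\|$, is within $\|a\|\,\|y-y_{N+k-1}\|$ of $C_N$. Now \eqref{eq:angle} and \eqref{eq:basic} give $\psi_d(A,C_N)\leq2/Q_{N+k}\ll H(C_N)^{-\mu}$.
\end{proof}

\subsection{Upper bound}

We use the following standard consequence of Hadamard's inequality. The same computation underlies the going-up theorem of \cite{Schmidt}, and the last assertion is the usual Liouville argument, as in \cite[Lemma 4.6]{Guillot}.

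\begin{lem}\label{lem:hadamard}
Let $C$ be a rational subspace, and let $F$ be spanned by integer vectors at distance at most $\eta$ from $C$, where $\eta>0$. Then
\[
1\leq H(C+F)\leq\eta^{\,t}H(C),\qquad\text{where } t=\dim(C+F)-\dim C.
\]
In particular, every integer vector $X\notin C$ satisfies $\dist(X,C)\geq1/H(C)$.
\end{lem}

\begin{proof}
Complete a $\Z$-basis of $C\cap\Z^n$ to a basis of $C+F$ with $t$ of the given vectors. The exterior product of this basis is unchanged when these $t$ vectors are replaced by their projections on $C^\perp$. Its norm is therefore at most $\eta^tH(C)$, and we apply \eqref{eq:height}. For the last assertion, take $F=\R X$ and $\eta=\dist(X,C)$.
\end{proof}

\begin{lem}\label{lem:upper}
Every $C\in\RR_n(e)$ satisfies $\psi_d(A,C)\gg H(C)^{-\mu}$.
\end{lem}

\begin{proof}
Put $\nu=\frac{\alpha^k}{(s+1)(\alpha-1)}$. We have $\mu\geq\alpha/d$, since $h=d$ if $k=1$ and $h\leq d\alpha$ in general. Using $s+1\leq d$ and $\alpha-1-d\geq d^2$, we get
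\begin{equation}\label{eq:gap}
\mu-\nu=\mu\,\frac{\alpha-1-d}{(s+1)(\alpha-1)}\geq\frac{\alpha}{d}\cdot\frac{d^2}{d(\alpha-1)}>1.
\end{equation}

Write $\psi=\psi_d(A,C)$ and $\eta_N=4Q_N/Q_{N+1}\asymp Q_N^{1-\alpha}$. Let $N\geq1$ be the least integer such that
\begin{equation}\label{eq:N}
\eta_N^{s+1}H(C)<1.
\end{equation}
If $N>1$, minimality gives $Q_{N-1}^{(s+1)(\alpha-1)}\ll H(C)$, and so $Q_{N+k-1}\ll H(C)^\nu$. The latter bound is trivial if $N=1$.

\medskip
\noindent\textbullet\ \underline{First case:} $4Q_{N+k-1}\,\psi\geq1/H(C)$. Then $\psi\gg H(C)^{-1-\nu}\geq H(C)^{-\mu}$ by \eqref{eq:gap}.

\medskip
\noindent\textbullet\ \underline{Second case:} $4Q_{N+k-1}\,\psi<1/H(C)$. The subspace $F=(B_{N,k})^d$ has dimension $kd=e+s$. It is spanned by the integer vectors $X=x_m^{(i)}$ with $N\leq m\leq N+k-1$ and $1\leq i\leq d$. For each of them, \eqref{eq:basic} and \eqref{eq:angle} give
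\[
\dist(X,C)\leq Q_m\|y_m-y\|+Q_m\dist(y^{(i)},C)\leq\frac{2Q_m}{Q_{m+1}}+2Q_m\psi\leq\frac{\eta_N}{2}+\frac{1}{2H(C)}.
\]
By Lemma~\ref{lem:hadamard}, $\dist(X,C)$ is either $0$ or at least $1/H(C)$. In both cases it follows that $\dist(X,C)\leq\eta_N$. Applying Lemma~\ref{lem:hadamard} to $F$, we obtain
\begin{equation}\label{eq:key}
1\leq H(C+F)\leq\eta_N^{\,t}H(C),\qquad t=\dim(C+F)-e.
\end{equation}
In view of \eqref{eq:N}, which also shows that $\eta_N<1$, this forces $t\leq s$, that is, $\dim(C+F)\leq\dim F$. Hence $C\subset F$ and $t=s$. With Lemma~\ref{lem:B} and \eqref{eq:product}, the same inequality \eqref{eq:key} now gives
\[
H(C)\geq\eta_N^{-s}H(F)\gg Q_N^{s(\alpha-1)+d}=Q_N^h.
\]
Finally, the inclusion $C\subset F$ and Lemma~\ref{lem:B} yield
\[
2\psi\geq\dist(y^{(1)},C)\geq\dist(y^{(1)},F)=\dist(y,B_{N,k})\gg Q_N^{-\alpha^k}\gg H(C)^{-\mu}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} are the estimates (a) and (b) for $e\geq d$.

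\section{The exponent in the case \texorpdfstring{$e<d$}{e < d}}\label{sec:small}

Let $e\in\llbracket1,d-1\rrbracket$. The value to be obtained is now $\alpha/e$.

\subsection{Lower bound}

\begin{lem}\label{lem:lower_small}
The subspace $D_N=(\R x_N)^e\times\{0\}^{d-e}\in\RR_n(e)$ satisfies $H(D_N)\asymp Q_N^e$ and $\psi_e(A,D_N)\ll H(D_N)^{-\alpha/e}$.
\end{lem}

\begin{proof}
The height is given by \eqref{eq:product} and Lemma~\ref{lem:B} with $k=1$. A vector $(a_1y_N,\ldots,a_ey_N,0,\ldots,0)$ of $D_N$ has norm at least $\|a\|$ and is within $\|a\|\,\|y-y_N\|$ of $A$. Hence $\psi_e(A,D_N)\leq2/Q_{N+1}\ll H(D_N)^{-\alpha/e}$.
\end{proof}

\subsection{Upper bound}

\begin{lem}\label{lem:upper_small}
Every $C\in\RR_n(e)$ satisfies $\psi_e(A,C)\gg H(C)^{-\alpha/e}$.
\end{lem}

\begin{proof}
The vector $y$ does not depend on $d$, and $\alpha\geq3$. We may therefore apply Lemma~\ref{lem:upper} with $d=e=1$, in which case $\mu=\alpha$. For every non-zero $z\in\Z^{q+1}$, it gives
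\[
\dist(z,\R y)=\|z\|\,\psi_1(\R y,\R z)\gg\|z\|\,H(\R z)^{-\alpha}\geq\|z\|^{1-\alpha}.
\]
By Minkowski's first theorem \cite[Chapter III]{Cassels}, a Euclidean lattice of rank $e$ and covolume $\Delta$ has a non-zero vector of norm at most $\sqrt e\,\Delta^{1/e}$. So there is a non-zero $Z\in C\cap\Z^n$ with $\|Z\|\ll H(C)^{1/e}$. Let $z\in\Z^{q+1}$ be a non-zero block of $Z$. Since $\|z\|\leq\|Z\|$, we conclude from \eqref{eq:angle} that
\[
\psi_e(A,C)\geq\frac{\dist(Z,A)}{\|Z\|}\geq\frac{\dist(z,\R y)}{\|Z\|}\gg\|Z\|^{-\alpha}\gg H(C)^{-\alpha/e}.\qedhere
\]
\end{proof}

The estimates (a) and (b) thus hold for every $e\in\llbracket1,n-d\rrbracket$, and Theorem~\ref{theo:main} follows.

\bigskip
\noindent MSC: 11J13, 11J82

\end{document}
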